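\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{A complete axiomatisation of identities for\\ ordinary and stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We add initial value problems, ordinary or stochastic, to Plotkin's theory of partial differentiation. Their coefficients may contain function variables, nested and differentiated at will. We prove that It\^o's formula and the uniqueness of solutions yield every equation valid along the solutions, and that validity is decidable. The proof rests on a basis theorem for these equations, obtained from a transcendence estimate. We also determine the effect of allowing unrestricted nesting of solutions. Division and definite integration alone then express, up to polynomial padding, exactly the integer sequences in uniform $\TC$, and completeness becomes impossible.
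\end{abstract}

\section{Introduction}

Plotkin~\cite{Plo20} asked whether the familiar rules for derivatives leave anything out, and showed that they do not: four axioms prove every identity between derivatives of arbitrary smooth functions. The question arose from categorical axiomatisations of differential structure. These now extend to differential equations, where the basic postulates are the existence and uniqueness of solutions~\cite{CCL21}. So one can ask again whether anything is missing.

Here we answer the logical form of that question. Consider an initial value problem
\[\dd y_i = b_i\,\dd t + \sum_{k=1}^{d}\sigma_{ik}\,\dd W_k, \qquad y_i(0)=c_i \qquad (i=1,\ldots,n),\]
whose data are expressions containing function variables. The case $d=0$ is that of ordinary differential equations. Which equations hold along its solution, however the function variables are interpreted? This includes asking whether two continuous-time programs built from unspecified smooth components have the same output. We show that two principles account for all such equations: It\^o's formula, which is the chain rule when $d=0$, and the uniqueness of solutions. Uniqueness thus plays the part here that it does in Salomaa's axiomatisation of regular expressions~\cite{Sal66}.

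The closest earlier results concern fixed functions. Boreale~\cite{Bor19} gave a complete coinductive method for polynomial differential equations, and Clemente~\cite{Cle25} decided the equivalence of polynomial control systems. Platzer and Tan~\cite{PT20} axiomatised the invariants of ordinary differential equations over Noetherian functions, including inequalities and preconditions, which we do not treat. These results all use the fact that the ideal generated by the successive Lie derivatives of an expression is finitely generated. With function variables that is false. For $\dd y_1=f(y_1)\,\dd t$ and $\dd y_2=f(y_2)\,\dd t$ the Lie derivatives
\[y_1-y_2,\qquad f(y_1)-f(y_2),\qquad f'(y_1)f(y_1)-f'(y_2)f(y_2),\qquad\ldots\]
involve ever higher derivatives of $f$. Nor can one simply regard the occurrences of $f$ as independent inputs. They sample the same function along curves which depend on that function, and which may cross or retrace one another.

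Theorem~\ref{basis} supplies the missing finiteness: the equations valid along a solution follow from finitely many of them by the ring laws and congruence. It is deduced from a lower bound on transcendence degree. The bound is an inequality of Schanuel type, like those studied for generic functions by Zilber~\cite{Zil02}. We prove it by combining Hermite interpolation, Plotkin's main tool, with derivations in the manner of Ax~\cite{Ax71}. Theorem~\ref{complete} then gives completeness, with a single use of uniqueness, and Theorem~\ref{decidable} gives decidability.

In these theorems all the solutions run on one clock, and an equation is required to hold at all times. One might instead allow the value of a solution at any chosen time to be used inside further equations. We study a small fragment of that language, generated from the rationals by the field operations and $\int_0^1$. Related classes were introduced by Kaiser~\cite{Kai22} in connection with periods. Theorem~\ref{tc} says that an integer sequence $a$ is in uniform $\TC$ if, and only if, $\sum_n a(n)x^{n^D}$ can be written in this fragment for some $D$. Its proof also shows that no language containing the fragment has a complete effective axiomatisation. We leave open the intermediate case of function variables and definite integrals without division.

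\section{Axiomatisation of differential equations}

We use the expressions of~\cite{Plo20}, with rational constants:
\[e ::= r \;\;(r\in\Q) \mid x \mid e_0+e_1 \mid e_0e_1 \mid f(e_1,\ldots,e_k) \mid \mathrm{PDiff}(x.\,e_0,e_1).\]
Here $f$ is a function variable of arity $k\geq 0$. The last form binds $x$ in $e_0$, and stands for the derivative of $e_0$ with respect to $x$ at $e_1$. We write $\partial e/\partial x$ for $\mathrm{PDiff}(x.\,e,x)$. For a multi-index $m$, we write $f_m(e_1,\ldots,e_k)$ for the expression denoting the derivative $\partial^m f$ at $(e_1,\ldots,e_k)$. Substitution avoids capture, and is simultaneous when applied to tuples.

An \emph{interpretation} assigns reals to variables and smooth functions to function variables. It is \emph{natural} if it assigns natural numbers and polynomials with natural number coefficients. We write $\vdash e=e'$ for provability in Plotkin's theory, about which we need only the following.
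\begin{enumerate}
\item[(P1)] Provable equations hold in every interpretation, and equations holding in every natural interpretation are provable. Provability is decidable, and a natural counterexample to an unprovable equation can be found effectively~\cite[Theorems 1, 4 and 8]{Plo20}.
\item[(P2)] Every expression is provably equal to a \emph{canonical form} with no new free variables or function variables. Canonical forms are built from rationals and variables by sums, products and the operations $f_m$~\cite[Lemma 6]{Plo20}.
\end{enumerate}

A \emph{system} $\Sigma$ consists of distinct \emph{state variables} $y=(y_1,\ldots,y_n)$ and expressions $c_i$, $b_i$, $\sigma_{ik}$, for $1\leq i\leq n$ and $1\leq k\leq d$, with no state variable free in any $c_i$. It is read as the initial value problem of the introduction. The other variables are \emph{parameters}. Time itself, integrals along the solution, and variational equations can all be included by adding state variables. Two systems can be compared by placing them side by side.

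Define operators on expressions by
\[L_0e=\sum_i b_i\frac{\partial e}{\partial y_i}+\frac12\sum_{i,j,k}\sigma_{ik}\sigma_{jk}\frac{\partial^2e}{\partial y_i\partial y_j},
\qquad L_ke=\sum_i\sigma_{ik}\frac{\partial e}{\partial y_i}\quad(1\leq k\leq d),\]
so that It\^o's formula reads $\dd e=L_0e\,\dd t+\sum_{k\geq1}L_ke\,\dd W_k$. For a word $w$ over $\{0,\ldots,d\}$, possibly empty, $L_w$ is the corresponding composite.

Judgements $\Sigma\vdash e=e'$ are generated by symmetry, transitivity, the two rules
\[\frac{\vdash e=e'}{\Sigma\vdash e=e'}\qquad\qquad
\frac{\Sigma\vdash h=h'}{\Sigma\vdash G[h/z]=G[h'/z]}\]
and the \emph{uniqueness rule}
\[\frac{\vdash h[c/y]=h'[c/y]\qquad \Sigma\vdash L_kh=G_k[h/z]\qquad\Sigma\vdash L_kh'=G_k[h'/z]\qquad(0\leq k\leq d)}{\Sigma\vdash h=h'}\]
Here $z$ is a tuple of fresh variables, and $h$, $h'$ and the $G_k$ are tuples of expressions of the same length. Equations between tuples are read componentwise. The uniqueness rule says that two processes agree if they start together and, by It\^o's formula, both satisfy
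\begin{equation}\label{zeq}\dd z=G_0\,\dd t+\sum_{k\geq1}G_k\,\dd W_k.\end{equation}
Notice that no rule differentiates an equation $\Sigma\vdash e=e'$ with respect to a state variable. That would be unsound, as the equation need not hold away from the solution.

\section{Semantics}

Fix a $d$-dimensional Brownian motion $W$. Under any interpretation the coefficients of $\Sigma$ are smooth in $y$, and so locally Lipschitz. There is therefore a pathwise unique solution $Y_t$, defined up to an explosion time $\zeta>0$~\cite[Chapter IV]{IW89}. Write $e(Y_t)$ for the value of $e$ when the state variables are given the values $Y_t$.

We say that $e=e'$ \emph{holds along} $\Sigma$ in the interpretation if, almost surely, $e(Y_t)=e'(Y_t)$ for all $0\leq t<\zeta$. We write $\Sigma\models e=e'$ if this is so in every interpretation, and $\Sigma\models_{\N}e=e'$ if it is so in every natural one.

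\begin{theorem}[Soundness]\label{sound}
If $\Sigma\vdash e=e'$ then $\Sigma\models e=e'$.
\end{theorem}
\begin{proof}
Only the uniqueness rule needs comment. By its premises and It\^o's formula, $(Y,h(Y))$ and $(Y,h'(Y))$ both solve, on $[0,\zeta)$, the equations of $\Sigma$ together with~(\ref{zeq}). They have the same initial value. The enlarged system has smooth coefficients, so they coincide.
\end{proof}

\begin{lemma}\label{taylor}
If $e=0$ holds along $\Sigma$ in an interpretation, then every $(L_we)[c/y]$ has value $0$ in that interpretation.
\end{lemma}
\begin{proof}
The process $e(Y_t)$ is zero, and hence so are its finite variation part and its quadratic variation. By It\^o's formula these are
\[\int_0^t(L_0e)(Y_s)\,\dd s\qquad\mbox{and}\qquad\sum_{k\geq1}\int_0^t(L_ke)(Y_s)^2\,\dd s.\]
The integrands are continuous, so each $L_ke=0$ holds along $\Sigma$. Iterate, and put $t=0$.
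\end{proof}

\section{A basis theorem}

Fix a system $\Sigma$. Fix also finite sets $X$ of variables and $\mathcal F$ of function variables, containing its state variables, parameters and function variables. Let $\E$ be the $\Q$-algebra of expressions with free variables in $X$ and function variables in $\mathcal F$, modulo $\vdash$. The $L_k$ act on $\E$, as do the $f_m$ for $f\in\mathcal F$. Put
\[I=\{e\in\E\mid\;\vdash(L_we)[c/y]=0\mbox{ for every word }w\}.\]
This set is closed under each $L_k$.

Call an ideal $J$ of $\E$ \emph{compatible} if $f_m(a)-f_m(a')\in J$ whenever the tuples $a$ and $a'$ are congruent modulo $J$. Our aim is to show that $I$ is finitely generated as a compatible ideal.

We begin by describing $I$ through formal solutions with generic polynomial coefficients. For $N\geq1$, take indeterminates $u_{f,\alpha}$, for $f\in\mathcal F$ and multi-indices $\alpha$ with $|\alpha|\leq N$, and put
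\[p_f(Z)=\sum_{|\alpha|\leq N}u_{f,\alpha}Z^\alpha.\]
Let $R_N$ be the polynomial ring over $\Q$ in these indeterminates and the parameters in $X$. Interpreting $f$ as $p_f$ gives a homomorphism $e\mapsto e^{(N)}$ from $\E$ to $R_N[y]$. By (P1), $\vdash e=0$ if, and only if, $e^{(N)}=0$ for all sufficiently large $N$.

Next put $V_k=L_k$ for $k\geq1$, and $V_0=L_0-\frac12\sum_{k\geq1}L_k^2$. The second-order terms in $V_0$ cancel, so each $V_k$ has the form $\sum_iv_i\,\partial/\partial y_i$. It therefore induces an $R_N$-linear derivation of $R_N[y]$. With $k_j=j\bmod(d+1)$, define
\[\chi_N\colon\E\to R_N[[t_1,\ldots,t_N]],\qquad
\chi_N(e)=\Bigl(\exp(t_1V_{k_1})\cdots\exp(t_NV_{k_N})\,e^{(N)}\Bigr)\Big|_{y=c^{(N)}}.\]
The exponential of a derivation is multiplicative. So $\chi_N$ is the map $e\mapsto e^{(N)}$ followed by a homomorphism of $R_N$-algebras, and in particular
\begin{equation}\label{chi}\chi_N(f_m(a))=(\partial^mp_f)(\chi_N(a)).\end{equation}

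\begin{lemma}\label{prime}
The kernels of the $\chi_N$ decrease with $N$, and their intersection is $I$. Hence $I$ is a compatible prime ideal.
\end{lemma}
\begin{proof}
One obtains $\chi_N$ from $\chi_{N+1}$ by setting $t_{N+1}$ and the additional $u_{f,\alpha}$ to zero, so the kernels decrease.

Up to factorials, the coefficients of $\chi_N(e)$ are the polynomials
\[\bigl((V_{k_1}^{j_1}\cdots V_{k_N}^{j_N}e)[c/y]\bigr)^{(N)}.\]
Any given word in the $V_k$ occurs here for all large $N$. Thus $e$ is in every kernel if, and only if, $\vdash(V_we)[c/y]=0$ for all $w$. This says that $e\in I$, since the $V_k$ and the $L_k$ generate the same $\Q$-algebra of operators.

Each kernel is prime, as $\chi_N$ maps to a domain, and compatible, by~(\ref{chi}). Both properties pass to the intersection of a decreasing chain.
\end{proof}

A \emph{frame} is a finite sequence $S$ of triples $(f,m,a)$, each standing for the element $f_m(a)$ of $\E$, such that:
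\begin{enumerate}
\item each component of $a$ lies in the $\Q$-subalgebra generated by $X$ and the elements earlier in the sequence; and
\item no two entries have the same $f$, the same $m$, and tuples $a$ congruent modulo $I$.
\end{enumerate}
Write $|S|$ for its length, and $\E_S$ for the $\Q$-subalgebra generated by $X$ and its elements. Let $\tau(S)$ be the transcendence degree over $\Q$ of the domain $\E_S/(I\cap\E_S)$.

There can be algebraic relations between the elements of a frame and the state variables. The next lemma shows that there are at most $|X|$ independent ones, however long the frame is. It uses Hermite interpolation over a field $K$ of characteristic zero: at $l$ distinct points of $K^k$, all derivatives of order at most $\mu$ can be prescribed by a polynomial of degree at most $l(\mu+1)$. To see this, fix one of the points. For each other point choose an affine form vanishing there but not at the fixed one, and take the product of the $(\mu+1)$th powers of these forms. Multiply by a polynomial of degree at most $\mu$ to obtain the required derivatives at the fixed point. Then sum over the points.

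\begin{lemma}[Transcendence]\label{trdeg}
For every frame $S$ we have $\tau(S)\geq|S|$.
\end{lemma}
\begin{proof}
Let $\mu$ bound the orders $|m|$ in $S$. By Lemma~\ref{prime} we can choose $N\geq|S|(\mu+1)$ so large that argument tuples in $S$ which are incongruent modulo $I$ have different images under $\chi=\chi_N$. Let $K$ be the fraction field of $R_N[[t_1,\ldots,t_N]]$. The derivations $\partial/\partial u_{f,\alpha}$ act on power series coefficientwise, and extend to $K$.

Let $\mathcal G$ be the $K$-vector space of families $g=(g_f)_{f\in\mathcal F}$ of polynomials $g_f=\sum_{|\alpha|\leq N}g_{f,\alpha}Z^\alpha$ over $K$. Each gives a derivation
\[\delta_g=\sum_{f,\alpha}g_{f,\alpha}\frac{\partial}{\partial u_{f,\alpha}}\]
of $K$. Applying it to~(\ref{chi}) yields
\begin{equation}\label{vary}
\delta_g\chi(f_m(a))=(\partial^mg_f)(\chi(a))+\sum_j(\partial_j\partial^mp_f)(\chi(a))\;\delta_g\chi(a_j).
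\end{equation}

Consider two $K$-linear maps on $\mathcal G$. The first, $T$, sends $g$ to the list of the $\delta_g\chi(v)$, where $v$ runs over $X$ and the elements of $S$. The second, $H$, sends $g$ to the list of the $(\partial^mg_f)(\chi(a))$, where $(f,m,a)$ runs over $S$.

In characteristic zero, a derivation vanishing on a transcendence basis of $\chi(\E_S)$ vanishes on the whole ring. That ring is a quotient of $\E_S/(I\cap\E_S)$. So the rank of $T$ is at most $\tau(S)$.

By the second frame condition and the choice of $N$, the triples $(f,m,\chi(a))$ are distinct. So $H$ has rank $|S|$, by Hermite interpolation.

Finally, suppose $T(g)=0$. Then $\delta_g$ vanishes on $\chi(\E_S)$. For each entry of $S$, this ring contains both $\chi(f_m(a))$ and the $\chi(a_j)$. So~(\ref{vary}) gives $H(g)=0$. Thus $\ker T\subseteq\ker H$, and the rank of $T$ is at least that of $H$.
\end{proof}

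\begin{theorem}[Basis]\label{basis}
There are finitely many $h_1,\ldots,h_r\in I$ such that $I$ is the least compatible ideal containing them.
\end{theorem}
\begin{proof}
By Lemma~\ref{trdeg} there is a frame $S$ for which $\tau(S)-|S|$ is least. The algebra $\E_S$ is finitely generated, so its ideal $I\cap\E_S$ has a finite set of generators $h_1,\ldots,h_r$. Let $J$ be the least compatible ideal of $\E$ containing them. By Lemma~\ref{prime}, $J\subseteq I$.

Suppose a frame $S'$ extends $S$ by $l$ entries. By minimality, $\tau(S')\geq\tau(S)+l$. So, modulo $I$, the $l$ new elements are algebraically independent over $\E_S/(I\cap\E_S)$. Any element of $\E_{S'}$ is a polynomial in them with coefficients in $\E_S$, and if it lies in $I$ then so must all these coefficients. Hence
\begin{equation}\label{nonew}I\cap\E_{S'}\subseteq J\qquad\mbox{for every frame $S'$ extending $S$.}\end{equation}

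We claim that for every $e\in\E$, and every frame $S'$ extending $S$, there are a frame $S''$ extending $S'$ and an $e'\in\E_{S''}$ with $e-e'\in J$. By (P2) we may argue by induction on canonical forms. Constants and variables are immediate. For sums and products, apply the induction hypothesis to the two arguments in turn.

Suppose then that $e=f_m(e_1,\ldots,e_k)$. Treating the arguments in turn, we find a frame $S_1$ extending $S'$ and elements $a_j\in\E_{S_1}$ with $e_j-a_j\in J$. By compatibility, $e-f_m(a)\in J$. If appending $(f,m,a)$ to $S_1$ gives a frame, we are done. If not, $S_1$ has an entry $(f,m,a')$ with every $a_j-a'_j$ in $I$. These differences lie in $\E_{S_1}$, and so in $J$, by~(\ref{nonew}). By compatibility again, $e-f_m(a')\in J$. This proves the claim.

Now let $e\in I$, and apply the claim with $S'=S$. As $J\subseteq I$, we have $e'\in I\cap\E_{S''}$. So $e'\in J$, by~(\ref{nonew}), and therefore $e\in J$.
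\end{proof}

\section{Completeness}

Membership of a compatible ideal can be put in just the form required by the uniqueness rule.

\begin{lemma}\label{context}
Let $h=(h_1,\ldots,h_r)$ be a tuple in $\E$, and $z$ a tuple of fresh variables. Every element of the least compatible ideal containing the $h_j$ has the form $G[h/z]$, for an expression $G$ with $\vdash G[0/z]=0$.
\end{lemma}
\begin{proof}
The elements of this form, with $G$ using only symbols from $X$, $\mathcal F$ and $z$, make up an ideal containing each $h_j$. It remains to see that it is compatible. Suppose $a_j=a'_j+G_j[h/z]$ with $\vdash G_j[0/z]=0$. Then
\[G=f_m(a'_1+G_1,\ldots,a'_k+G_k)-f_m(a')\]
satisfies $\vdash G[0/z]=0$ and $\vdash G[h/z]=f_m(a)-f_m(a')$.
\end{proof}

\begin{theorem}[Completeness]\label{complete}
For any system $\Sigma$ and expressions $e$ and $e'$ the following are equivalent:
\begin{enumerate}
\item $\Sigma\vdash e=e'$;
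\item $\Sigma\models e=e'$;
\item $\Sigma\models_{\N}e=e'$;
\item $\vdash(L_w(e-e'))[c/y]=0$ for every word $w$.
\end{enumerate}
When they hold, one instance of the uniqueness rule suffices for the derivation.
\end{theorem}
\begin{proof}
Theorem~\ref{sound} shows that (1) implies (2), which implies (3). Lemma~\ref{taylor} and (P1) show that (3) implies (4).

Assume (4), and choose $X$ and $\mathcal F$ to include the symbols of $e$ and $e'$. Then $e-e'\in I$. Let $h$ be the tuple given by Theorem~\ref{basis}. Its components are in $I$, so $\vdash h[c/y]=0$. The components of each $L_kh$ are in $I$ too. So Lemma~\ref{context} gives tuples $G_k$ with
\[\vdash L_kh=G_k[h/z]\qquad\mbox{and}\qquad\vdash L_k0=0=G_k[0/z].\]
The uniqueness rule, with $h'=0$, now gives $\Sigma\vdash h=0$.

Using Lemma~\ref{context} once more, choose $G$ with $\vdash e=e'+G[h/z]$ and $\vdash G[0/z]=0$. Replacing $h$ by $0$, we obtain $\Sigma\vdash e=e'$.
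\end{proof}

The instance of uniqueness used here depends only on $\Sigma$, $X$ and $\mathcal F$. So the same instance serves for all valid equations in those symbols.

\begin{theorem}[Decidability]\label{decidable}
It is decidable, given $\Sigma$, $e$ and $e'$, whether $\Sigma\models e=e'$. If the answer is no, a natural interpretation in which the equation fails can be found effectively.
\end{theorem}
\begin{proof}
Enumerate derivations of $\Sigma\vdash e=e'$. In parallel, use (P1) to test the equations in part (4) of Theorem~\ref{complete} one by one. By that theorem, either a derivation appears or one of the tests fails. In the second case (P1) supplies a natural interpretation in which some $(L_w(e-e'))[c/y]$ is nonzero. By Lemma~\ref{taylor}, $e=e'$ does not hold along $\Sigma$ in it.
\end{proof}

For polynomial systems the $G_k$ may be taken linear in $z$. With function variables they may not. Take $\dd y_i=f(y_i)\,\dd t$ and $y_i(0)=x$, for $i=1,2$. Suppose that $h$ vanishes initially, and that the ordinary ideal it generates contains $y_1-y_2$ and is closed under $L_0$. By~\cite[Theorem 5]{Plo20}, expressions modulo $\vdash$ form a polynomial ring, generated by the variables and the classes of the expressions $f_m(a)$. Choose $k\geq1$ such that the generator $f^{(k)}(y_2)$ does not occur in $h$. Consider the ring endomorphism which sends that generator to $f^{(k)}(x)+1$, and substitutes $x$ for $y_1$ and $y_2$ in every other generator. It sends $h$ to $0$. But
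\[L_0^{k+1}y_i=f(y_i)^kf^{(k)}(y_i)+P\bigl(f(y_i),\ldots,f^{(k-1)}(y_i)\bigr)\]
for a polynomial $P$ independent of $i$. So it sends $L_0^{k+1}(y_1-y_2)$ to $-f(x)^k$, a contradiction.

\section{Nested solutions}

Suppose now that the value of a solution at a given time may be used as an expression, including inside other differential equations. Definite integrals are such values. So are reciprocals: for $x>-1$, the solution of $\dd y=-xy^2\,\dd t$ with $y(0)=1$ has value $1/(1+x)$ at time $1$, and $1/e=e/e^2$. The resulting language therefore contains the \emph{integral expressions}
\[e::=r\;\;(r\in\Q)\mid x\mid e_0+e_1\mid e_0e_1\mid 1/e\mid\int_0^1e\,\dd x.\]
We allow no singularities. A reciprocal is defined where its argument is defined and nonzero, and an integral is defined where its integrand is defined for every $x\in[0,1]$. By induction, each integral expression denotes a real-analytic function on an open set.

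A power series in $k$ complex variables is \emph{definable} if it converges near $0$, and its real and imaginary parts are given by integral expressions near $0\in\R^{2k}$. An \emph{array} $c\colon\N^k\to\C$ is definable if its generating series $\sum_nc(n)x^n$ is. We write $|n|$ for the sum of the entries of $n$, and $[P]$ for $1$ or $0$ according as $P$ is true or false.

A sequence $a\colon\N\to\Z$ is \emph{in} $\TC$ if the sign and binary digits of $a(n)$ can be computed from $1^n$ by DLOGTIME-uniform threshold circuits of constant depth and polynomial size. We will show that definable series express exactly these sequences, up to padding.

\begin{lemma}\label{series}
The definable series include the polynomials over $\Q$. They are closed under sums, products, reciprocals of units, substitution of series vanishing at $0$, and compositional inverses in one variable. They include $\log(1+x)$, $\exp x$ and $\sqrt{1+x}$.
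\end{lemma}
\begin{proof}
Of the closure properties, only inverses need an argument; compare~\cite{Kai22}. A circle of rational radius $r$ about $0$ is the union of the four arcs $ri^j(1+it)/(1-it)$, for $0\leq t\leq1$. Also $\pi=4\int_0^1\dd t/(1+t^2)$. So Cauchy integrals over such circles are given by integral expressions. This yields first derivatives, and then inverses, by
\[\Phi^{-1}(x)=\frac1{2\pi i}\oint\frac{\xi\,\Phi'(\xi)}{\Phi(\xi)-x}\,\dd\xi.\]
Finally, $\log(1+x)=\int_0^1x\,\dd t/(1+tx)$. Its inverse is $\exp x-1$, and the square root follows by composition.
\end{proof}

\begin{lemma}\label{arrays}
\mbox{}
\begin{enumerate}
\item If $c$ is definable and $M$ is a matrix over $\N$, then $c(Mn)$ is definable.
\item Definable arrays are closed under pointwise sums and products.
\item If $\lambda$ and $\mu$ are affine forms over $\N$, then $[\lambda(n)=\mu(n)]$ and $[\lambda(n)<\mu(n)]$ are definable.
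\item If $c(n,w)$ is definable and vanishes unless $|w|\leq C|n|$, for a fixed $C\in\N$, then $\sum_wc(n,w)$ is definable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\Phi$ be the generating series of $c$, in $k$ variables, and let $M_j$ be the columns of $M$. For small $x$ the required series is the following integral over a fixed small torus:
\[\frac1{(2\pi i)^k}\oint\frac{\Phi(\xi)}{\prod_j(1-x_j\xi^{-M_j})}\,\frac{\dd\xi_1}{\xi_1}\cdots\frac{\dd\xi_k}{\xi_k}.\]
For (2), sums are clear. The array $c(n)c'(n')$ is definable, and we restrict it to $n=n'$ using (1). For (3), apply (1) to the arrays $[a+j=b+j']$ and $[a+j<b+j']$, with $j,j'$ fixed, whose generating series are rational.

For (4), form the generating series of $c(n,w)\,[\,|w|+j=C|n|\,]$. Set the variables belonging to $w$ and $j$ equal to a small positive rational $\varepsilon$. The result is $\sum_{n,w}c(n,w)\varepsilon^{C|n|}x^n$, and it remains to rescale $x$.
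\end{proof}

To go beyond linear conditions on the indices we use a theta function.

\begin{lemma}\label{square}
The array $[A=m^2]$ is definable.
\end{lemma}
\begin{proof}
Put
\[F(z)=\sum_{n\geq0}\binom{2n}{n}^2z^n,\qquad
F_1(z)=4\sum_{n\geq1}\binom{2n}{n}^2\Bigl(\sum_{j=1}^{2n}\frac{(-1)^{j-1}}{j}\Bigr)z^n.\]
The array $\binom{a+b}{a}$ has generating series $1/(1-x-y)$, so $F$ is definable by Lemma~\ref{arrays}. So then is
\[F_1(z)=4\int_0^1\frac{F(z)-F(zt^2)}{1+t}\,\dd t.\]
Jacobi's inversion of the complete elliptic integral~\cite[Chapters 1 and 2]{BB87} states that
\[\Bigl(\sum_{n\in\Z}q^{n^2}\Bigr)^2=F(z),\qquad\mbox{where}\quad q=z\exp\bigl(F_1(z)/F(z)\bigr)=z+8z^2+84z^3+\cdots.\]
(Here $q$ is the nome for the modulus whose square is $16z$.) By Lemma~\ref{series}, the series $\sum_{n\geq0}q^{n^2}$ is therefore definable.

We have still to recover $n$ from the exponent $n^2$. The arrays $A^k/k!$ and $k!^2/(2k+1)!$ are definable, having generating series
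\[\frac1{1-x\exp y}\qquad\mbox{and}\qquad\int_0^1\frac{\dd t}{1-yt(1-t)}.\]
Multiply them together, and by $2k+1$, by $1/k!$, and by $[A\mbox{ is a square}]$. The product is $[A\mbox{ is a square}]\,A^k/(2k)!$, so
\[\sum_{n\geq0}x^{n^2}\cosh(n\sqrt y)\]
is definable.

Let $C_n$ be the polynomial of degree $n$ with $C_n(u+u^{-1}-2)=u^n+u^{-n}$. The series $v=2\cosh\sqrt y-2$ is definable, as the array $1/(2k)!$ is. Substituting its inverse for $y$ shows that $\sum_nx^{n^2}C_n(v)$ is definable. Its coefficient array $p(A,k)$ vanishes for $k>A$. Hence the definable array $p(j+k,k)$ has generating series $\sum_na^{n^2}C_n(b/a)$. Substituting $a=xu$ and $b=x(1-u)^2$, we obtain the definable series
\[\sum_{n\geq0}x^{n^2}\bigl(u^{n^2+n}+u^{n^2-n}\bigr).\]
Its coefficient of $x^Au^{A+m}$ is $[A=m^2]+[A=m=0]$. The result follows by Lemma~\ref{arrays}(1).
\end{proof}

Put $\pi_\kappa(n)=(|n|+2)^{2^\kappa}$ and $\|n\|^2=\sum_in_i^2$. The arrays $[N=\pi_\kappa(n)]$, $[N\geq\pi_\kappa(n)]$ and $[N=\|n\|^2]$ are definable, as is $[N=n^{2^\kappa}]$ for a single index $n$. Indeed, each condition can be written as a conjunction of affine equations and squarings, using auxiliary variables which are uniquely determined and at most $N$. Lemma~\ref{arrays}(4) removes these variables.

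Call an array $c$ \emph{attainable} if $c(n)\,[N\geq\pi_\kappa(n)]$ is definable for some $\kappa$. The same then holds for all larger $\kappa$. Definable arrays are attainable. Attainable arrays are closed under sums, products, permutations of the indices, and the addition of dummy indices.

\begin{lemma}\label{attain}
\mbox{}
\begin{enumerate}
\item If $c(n,w)$ is attainable, and vanishes unless $|w|$ is at most a fixed polynomial in $|n|$, then $\sum_wc(n,w)$ is attainable.
\item If $c$ is attainable and $p$ is a tuple of polynomials over $\N$, then $c(p(n))$ is attainable.
\item If $c$ is attainable, then so is the array $(n,j)\mapsto c(n)^j$.
\item If $b$ is attainable, has values in $\N$, and is polynomially bounded, then $[m=b(n)]$ is attainable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\kappa$ be a witness for $c$. Choose $\kappa'$ such that $\pi_{\kappa'}(n)\geq\pi_\kappa(n,w)$ whenever $c(n,w)\neq0$. Then
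\[c(n,w)\,[N\geq\pi_{\kappa'}(n)]=c(n,w)\,[N\geq\pi_\kappa(n,w)]\,[N\geq\pi_{\kappa'}(n)]\]
is definable, and vanishes unless $|w|\leq N$. Apply Lemma~\ref{arrays}(4).

For (2), use $(a+b)^2=a^2+b^2+2ab$ to express $m=p(n)$ by affine equations and squarings. The auxiliary variables are uniquely determined and polynomially bounded. So $[m=p(n)]$ is attainable by (1), and hence so is $\sum_mc(m)[m=p(n)]$.

For (3), the series
\[\Phi=t\sum_nc(n)\,x^n\,y^{\|n\|^2}z^{\pi_\kappa(n)}\]
is definable for some $\kappa$. Consider the coefficient of $t^jx^{jn}y^{j\|n\|^2}z^{j\pi_\kappa(n)}$ in $1/(1-\Phi)$. It is a sum of products $c(n^{(1)})\cdots c(n^{(j)})$ over sequences satisfying
\[\sum_in^{(i)}=jn\qquad\mbox{and}\qquad\sum_i\|n^{(i)}\|^2=j\|n\|^2.\]
These equations give $\sum_i\|n^{(i)}-n\|^2=0$. So only the constant sequence contributes, and the coefficient is $c(n)^j$. Now apply (2).

For (4), write $\binom xk=\sum_{j\leq k}\beta(j,k)x^j$. The array $\beta$ is definable, with generating series $\exp(x\log(1+y))$. So $\binom{b(n)}k$ is attainable, by (3) and (1). The array $(-1)^{k-m}\binom km$ has a rational generating series, and
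\[[m=b(n)]=\sum_k(-1)^{k-m}\binom km\binom{b(n)}k.\]
The summand vanishes for $k>b(n)$, so (1) applies.
\end{proof}

We use two standard facts about uniform $\TC$. First, it consists of the problems definable in first-order logic with majority quantifiers, order, addition and multiplication~\cite{BIS90,Imm99}. Second, it is closed under composition, and contains integer division, iterated sums, and iterated products of integers and of univariate polynomials~\cite{HAB02}.

\begin{theorem}[Expressiveness]\label{tc}
A sequence $a\colon\N\to\Z$ is in $\TC$ if, and only if, the series $\sum_na(n)x^{n^D}$ is definable for some integer $D\geq1$.
\end{theorem}
\begin{proof}
Suppose $a$ is in $\TC$. Apply the first fact to inputs written in unary. It shows that the relations ``$a(n)<0$'' and ``digit $i$ of $|a(n)|$ is $1$'' are defined by arithmetic formulas. These are built from polynomial equations and inequalities, using Boolean connectives and polynomially bounded existential and majority quantifiers.

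We show by induction that the characteristic array of any such formula is attainable. Atomic formulas are covered by Lemmas~\ref{arrays}(3) and~\ref{attain}(2). Negation and conjunction are given by $1-c$ and $cc'$. For a quantifier over $w<p(n)$, the number of witnesses
\[b(n)=\sum_wc(n,w)\,[w<p(n)]\]
is attainable. By parts (4) and (1) of Lemma~\ref{attain}, so are $\sum_m[m=b(n)][0<m]$ and $\sum_m[m=b(n)][p(n)<2m]$. These express the two quantifiers.

The array $2^i$ is definable, and $a(n)$ has polynomially many digits. So $a$ is attainable, with witness $\kappa$, say. Put $D=2^{\kappa+1}$. Then $n^D\geq\pi_\kappa(n)$ exactly when $n\geq2$. Multiply $a(n)[N\geq\pi_\kappa(n)]$ by $[N=n^D]$, and sum over $n$ using Lemma~\ref{arrays}(4). This defines $\sum_{n\geq2}a(n)x^{n^D}$, and we add the two missing terms.

For the converse, let $e$ be an integral expression defined on a closed box with rational corners. We claim that, from $1^N$ and a rational point of the box, a rational within $2^{-N}$ of the value of $e$ can be computed in $\TC$. The proof is by induction on $e$. The arithmetic cases follow from the second fact, since on the box all arguments are bounded and all denominators are bounded away from zero.

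For $\int_0^1e\,\dd t$, analyticity and compactness give constants $M,\rho>0$ such that $|\partial_t^me|\leq Mm!\rho^{-m}$ throughout. Divide $[0,1]$ into a fixed number of equal intervals of length at most $\rho/2$. On each, integrate the Lagrange interpolant at $m$ equally spaced nodes. The total error is at most $M2^{-m}$. The weights of this quadrature rule are rationals of absolute value at most $m^m$. They are computable in $\TC$, by iterated multiplication of linear polynomials. So it suffices to take $m=N+O(1)$ and to evaluate $e$ at the nodes, in parallel, to $O(N^2)$ binary places. This proves the claim.

Now suppose that $\Phi=\sum_na(n)x^{n^D}$ is definable. On some interval $[0,r]$ it is given by an integral expression, and satisfies bounds $|\Phi^{(m)}|\leq Mm!\rho^{-m}$. Put $N=n^D$. For $0<Nh\leq r$ the finite difference
\[\frac1{N!\,h^N}\sum_{j=0}^N(-1)^{N-j}\binom Nj\Phi(jh)\]
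equals $\Phi^{(N)}(\xi)/N!$ for some $\xi\in[0,Nh]$. It therefore differs from $a(n)$ by at most $N(N+1)hM\rho^{-N-1}$. This is less than $1/4$ when $h=2^{-CN}$, for a sufficiently large constant $C$. By the claim, the finite difference can be computed to within $1/4$ in $\TC$. Rounding gives $a(n)$.
\end{proof}

For example, for suitable $D$ the series $\sum_{p\ \mathrm{prime}}x^{p^D}$ and $\sum_{k\geq1}x^{(k!)^D}$ are definable. Evaluating the second at the reciprocal of a large integer shows that some closed integral expressions denote Liouville numbers.

We end with the consequence for axiomatisations. The use of Taylor coefficients to encode Diophantine equations goes back at least to Denef and Lipshitz~\cite{DL84}.

\begin{corollary}
No recursively enumerable proof system is sound and complete for equations between defined closed integral expressions.
\end{corollary}
\begin{proof}
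By the negative solution of Hilbert's tenth problem~\cite{Mat93}, there are polynomials $p,p'$ over $\N$ such that
\[U=\{n\mid p(n,w)\neq p'(n,w)\mbox{ for all tuples $w$ of natural numbers}\}\]
is not recursively enumerable. The array $[p(n,w)=p'(n,w)]\,[N\geq\pi_\kappa(n,w)]$ is definable for some $\kappa$. In its generating series, set every variable except the one belonging to $n$ equal to a small positive rational. The $n$th coefficient of the resulting definable series is a sum of nonnegative terms, and vanishes exactly when $n\in U$.

Cauchy's formula on a fixed circle gives, effectively in $n$, a defined closed integral expression $e_n$ for this coefficient. A sound and complete system would enumerate the $n$ for which $e_n=0$, that is, it would enumerate $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax71} Ax, James, \emph{On Schanuel's conjectures}, Annals of Mathematics, \textbf{93} (1971), 252--268.

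\bibitem{BIS90} Barrington, David A.\ Mix, Neil Immerman, and Howard Straubing, \emph{On uniformity within $\mathrm{NC}^1$}, Journal of Computer and System Sciences, \textbf{41} (1990), 274--306.

\bibitem{Bor19} Boreale, Michele, \emph{Algebra, coalgebra, and minimization in polynomial differential equations}, Logical Methods in Computer Science, \textbf{15}(1) (2019). arXiv:1710.08350.

\bibitem{BB87} Borwein, Jonathan M., and Peter B.\ Borwein, ``Pi and the AGM'', Wiley, 1987.

\bibitem{Cle25} Clemente, Lorenzo, \emph{Algorithmic analysis of systems with affine input and polynomial state}, arXiv:2503.22558, 2025.

\bibitem{CCL21} Cockett, Robin, Geoff Cruttwell, and Jean-Simon Pacaud Lemay, \emph{Differential equations in a tangent category I: complete vector fields, flows, and exponentials}, Applied Categorical Structures, \textbf{29} (2021), 773--825.

\bibitem{DL84} Denef, Jan, and Leonard Lipshitz, \emph{Power series solutions of algebraic differential equations}, Mathematische Annalen, \textbf{267} (1984), 213--238.

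\bibitem{HAB02} Hesse, William, Eric Allender, and David A.\ Mix Barrington, \emph{Uniform constant-depth threshold circuits for division and iterated multiplication}, Journal of Computer and System Sciences, \textbf{65} (2002), 695--716.

\bibitem{IW89} Ikeda, Nobuyuki, and Shinzo Watanabe, ``Stochastic Differential Equations and Diffusion Processes'', 2nd edition, North-Holland, 1989.

\bibitem{Imm99} Immerman, Neil, ``Descriptive Complexity'', Springer, 1999.

\bibitem{Kai22} Kaiser, Tobias, \emph{Periods, power series, and integrated algebraic numbers}, arXiv:2211.01269, 2022.

\bibitem{Mat93} Matiyasevich, Yuri V., ``Hilbert's Tenth Problem'', MIT Press, 1993.

\bibitem{PT20} Platzer, Andr\'e, and Yong Kiam Tan, \emph{Differential equation invariance axiomatization}, Journal of the ACM, \textbf{67}(1) (2020). arXiv:1905.13429.

\bibitem{Plo20} Plotkin, Gordon D., \emph{A complete equational axiomatisation of partial differentiation}, Proc.\ MFPS 2020. Result numbers refer to the corrected arXiv version.

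\bibitem{Sal66} Salomaa, Arto, \emph{Two complete axiom systems for the algebra of regular events}, Journal of the ACM, \textbf{13} (1966), 158--169.

\bibitem{Zil02} Zilber, Boris, \emph{A theory of a generic function with derivations}, in ``Logic and Algebra'', Contemporary Mathematics, \textbf{302}, American Mathematical Society, 2002.

\end{thebibliography}
\end{document}
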